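\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm C}
\newcommand{\vC}{\vec{\mathrm C}}
\newcommand{\sC}{\mathrm{sC}}
\newcommand{\Ln}{\mathrm L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}

\begin{document}

\title[Base size in valency three and four]{The base size of vertex-transitive graphs of valency three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, with finitely many exceptions, a finite connected $4$-valent vertex- and edge-transitive graph is a Praeger--Xu graph or has two vertices whose pointwise stabiliser is trivial. Exactly six of the exceptions are not $2$-arc-transitive. The proof does not use the Classification of the Finite Simple Groups. It also sharpens the theorem of Barbieri, Sabatini and Spiga on cubic graphs, and it applies to infinite graphs with finite vertex-stabilisers.
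\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}

A set of vertices of a graph $\Gamma$ is a \emph{base} if no nontrivial automorphism fixes each of its elements, and the \emph{base size} of $\Gamma$ is the least size of such a set. We allow graphs to be infinite. A connected locally finite graph has a finite base precisely when its vertex-stabilisers are finite.

Barbieri, Sabatini and Spiga \cite[Theorem~1.1]{BSS} showed that a finite connected vertex-transitive cubic graph has base size at most $2$, unless it is one of nine small graphs or a split Praeger--Xu graph $\sC(r,s)$ with $s<r/2$. Their proof rests on the Classification of the Finite Simple Groups. In \cite[Section~1.2]{BSS} they raise two problems. The first is to prove an analogue for $4$-valent vertex- and edge-transitive graphs, with the Praeger--Xu graphs as the expected exceptional family. The second is to find a conceptual explanation of the cubic result. We answer both.

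\begin{theorem}\label{thm:main}
Let $\Gamma$ be a connected $4$-valent vertex- and edge-transitive graph whose base size is finite and greater than $2$. Then $\Gamma$ is finite, and one of the following holds:
\begin{description}
\item[(i)] $\Gamma$ is one of the six graphs in Table~\ref{tab:main};
\item[(ii)] $\Gamma$ is $2$-arc-transitive and $|V\Gamma|$ is at most an absolute constant;
\item[(iii)] $\Gamma$ is a Praeger--Xu graph $\C(r,s)$ with $r\ge 3$ and $1\le s\le r/2$.
\end{description}
Conversely, all graphs in \textup{(i)} and \textup{(iii)} have base size greater than $2$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{||c||c|c|c|c|c||}
\hline\hline
&$|V\Gamma|$&$\Aut(\Gamma)$&$|\Aut(\Gamma)_\alpha|$&Base size&Comments\\
\hline\hline
1&$9$&$\Sym(3)\wr C_2$&$8$&$3$&line graph of $\mathbf K_{3,3}$\\
2&$18$&$(\Sym(3)\wr C_2)\times C_2$&$8$&$3$&bipartite double of row 1\\
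3&$21$&$\PGL_2(7)$&$16$&$3$&line graph of the Heawood graph\\
4&$42$&$\PGL_2(7)\times C_2$&$16$&$3$&bipartite double of row 3\\
5&$45$&$\PGaL_2(9)$&$32$&$3$&line graph of the Tutte--Coxeter graph\\
6&$90$&$\PGaL_2(9)\times C_2$&$32$&$3$&bipartite double of row 5\\
\hline\hline
\end{tabular}
\medskip
\caption{The graphs in Theorem~\ref{thm:main}(i)}\label{tab:main}
\end{table}

The Praeger--Xu graphs and their splits are defined in Section~\ref{sec:PX}. For cubic graphs, our method also shows where to find a base.

\begin{theorem}\label{thm:cubic}
Let $\Gamma$ be a connected vertex-transitive cubic graph that is not arc-transitive and has finite nontrivial vertex-stabilisers. Write $|\Aut(\Gamma)_\alpha|=2^t$, and let $\mathcal M$ be the perfect matching joining each vertex to the neighbour fixed by its stabiliser. Then exactly one of the following holds:
\begin{description}
\item[(i)] the ends of every walk of length $2t-1$ whose edges lie alternately outside and inside $\mathcal M$, starting outside, form a base;
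\item[(ii)] $\Gamma$ is a split Praeger--Xu graph $\sC(r,s)$ with $3\le r<\infty$ and $1\le s<r/2$.
\end{description}
Moreover, two vertices at distance less than $2t-1$ never form a base.
\end{theorem}

\subsection{Consequences and open directions}

Theorem~\ref{thm:cubic} removes from \cite[Theorem~1.1]{BSS} both the finiteness hypothesis and the dependence on the Classification.

\begin{corollary}
Let $\Gamma$ be a connected vertex-transitive cubic graph whose base size is finite and greater than $2$. Then $\Gamma$ is finite, and it is either $\sC(r,s)$ with $s<r/2$ or one of the nine graphs in \cite[Table~1]{BSS}.
\end{corollary}
\begin{proof}
If $\Gamma$ is not arc-transitive, apply Theorem~\ref{thm:cubic}. Otherwise $\Gamma$ is finite by Proposition~\ref{prop:prim}, and the finite arc-transitive cubic graphs of base size greater than $2$ are listed in \cite[Proposition~3.1]{BSS}. The proof of that proposition uses a computer, but not the Classification.
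\end{proof}

We can also say for which valencies such a statement holds.

\begin{corollary}
Let $d\ge3$, and consider the finite connected $d$-valent vertex- and edge-transitive graphs of base size greater than $2$. All but finitely many of them are of the form $\C(r,s)$ if and only if $d$ is prime or $d=4$.
\end{corollary}
\begin{proof}
For $d=4$, use Theorem~\ref{thm:main}. If $d$ is an odd prime, the graphs are arc-transitive, and their vertex-stabilisers have order bounded in terms of $d$ by theorems of Trofimov and Weiss (see \cite[Section~3]{LPS}). Hence Proposition~\ref{prop:prim} applies. In the remaining cases $d=ab$ with $a\ge3$ and $b\ge2$. Take any connected arc-transitive $a$-valent graph on $n$ vertices, and replace every vertex by $b$ copies with the same neighbours. The result is arc-transitive, has valency $d$, and has base size at least $n$.
\end{proof}

The last construction shows that, for composite $d\ge6$, the exceptions are at least as varied as the arc-transitive graphs of some valency $a\ge3$.

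We do not list the graphs in Theorem~\ref{thm:main}(ii). They include $\mathbf K_5$ and the incidence graph of the generalised hexagon associated with $G_2(3)$, which has $728$ vertices and stabilisers of order $11664$. Our bound on their order is explicit, but far too large for a search. Determining them remains open, and \cite[Remark~3.2]{BSS} indicates that the $7$-arc-transitive case is the hard one.

\subsection{Structure of the proof}

The $2$-arc-transitive graphs are treated in Section~\ref{sec:prim} by a covering argument. For finite graphs, the existence of a bound in this case also follows from the fixity theorem of Lehner, Poto\v cnik and Spiga \cite{LPS}.

In the other cases the stabilisers are $2$-groups, with no bound on their order, and we pass to a digraph of valency $2$ on whose $t$-arcs a group acts regularly. We count the vertices reached from a given vertex by directed walks of length $j$. For $j\le t$ this number doubles at each step, unless it has become constant. If it doubles $t$ times, the ends of a $t$-arc have trivial stabiliser. If it becomes constant, the stabilisers generate a finite $2$-group, which turns out to be abelian, and the digraph is a Praeger--Xu digraph. This dichotomy, proved in Section~\ref{sec:PX}, explains the cubic theorem. A similar dichotomy for infinite highly-arc-transitive digraphs is due to M\"oller, Poto\v cnik and Seifter \cite[Theorem~19]{MPS}.

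For $4$-valent graphs we must also control the automorphisms that reverse directions, and we do so in Section~\ref{sec:dih}. We test two pairs of vertices. If neither is a base, there are closed directed walks of lengths $2t$ and $2t+2$. These force $t\le4$ and yield a presentation of the automorphism group of a generalised polygon, in the spirit of Weiss \cite{Weiss}.

Our two test pairs, and the use of the Frattini quotient in Section~\ref{sec:PX}, are taken from \cite[Proposition~4.4]{BSS}, which builds on \cite{PS} and treats certain covers of Praeger--Xu graphs. The counting argument is what makes these ideas work for all graphs. The six graphs of Table~\ref{tab:main} also occur among the small exceptions to the order bound of Poto\v cnik, Spiga and Verret \cite{PSV15}.

\section{Preliminaries}

\subsection{Graphs and groups}

Graphs are simple and locally finite. Groups act on the right, $x^g=g^{-1}xg$, and $[x,g]=x^{-1}x^g$. For $G\leqslant\Aut(\Gamma)$, the \emph{local group} at $\alpha$ is the group induced by $G_\alpha$ on the neighbourhood $\Gamma(\alpha)$.

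Digraphs have no loops. A digraph is \emph{connected} if its underlying graph is, and \emph{$2$-valent} if all in- and out-valencies equal $2$. In a digraph, a \emph{$j$-arc} is any directed walk $b_0\to\dots\to b_j$, and it is \emph{closed} if $b_j=b_0$. We write $D_j(a)$ for the set of terminal vertices of the $j$-arcs starting at $a$.

\subsection{Split and merge}\label{sec:split}

We use a directed form of the correspondence in \cite[Section~4]{PSV13}. Let $\Sigma$ be a connected cubic graph, and let $G\leqslant\Aut(\Sigma)$ be vertex-transitive, with finite stabilisers and local group of order $2$. Let $a'$ be the neighbour of $a$ fixed by $G_a$. Comparing orders gives $G_a=G_{a'}$, so $a''=a$ and the edges $\{a,a'\}$ form a perfect matching $\mathcal M$. Define a digraph $\vec\Sigma$ on $V\Sigma$ by
\[
a\to b\quad\Longleftrightarrow\quad \{a,b'\}\text{ is an edge of }\Sigma\text{ outside }\mathcal M .
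\]
It is $2$-valent, and $G$ is transitive on its arcs. The map $a\mapsto a'$ commutes with $G$ and reverses the arcs. The \emph{reverse} of a $j$-arc $(b_0,\dots,b_j)$ is the $j$-arc $(b_j',\dots,b_0')$.

Let $\Delta$ be a component of $\vec\Sigma$, and let $X$ be its setwise stabiliser in $G$. The image $\Delta'$ of $\Delta$ is again a component, possibly equal to $\Delta$, and $V\Sigma=V\Delta\cup V\Delta'$ because $\Sigma$ is connected. Thus $X$ acts faithfully and arc-transitively on $\Delta$, and $X_a=G_a$ for $a\in V\Delta$.

Now let $\Gamma$ be a connected $4$-valent graph, and let $G\leqslant\Aut(\Gamma)$ be vertex-transitive, with finite stabilisers and dihedral local group of order $8$. Each $\Gamma(\alpha)$ has a unique $G_\alpha$-invariant partition into two pairs. The \emph{split} $\Sigma$ of $\Gamma$ has a vertex $(\alpha,S)$ for each such pair $S$. We join the two vertices with the same $\alpha$, and we join $(\alpha,S)$ to $(\beta,R)$ if $\beta\in S$ and $\alpha\in R$. Then $\Sigma$ and $G$ are as above, and $G_{(\alpha,S)}$ has index $2$ in $G_\alpha$. Contracting $\mathcal M$ gives back $\Gamma$. In particular, if $\Delta\ne\Delta'$, then $\Gamma$ is the underlying graph of $\Delta$.

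\subsection{Structure of a vertex-stabiliser}\label{sec:stab}

The following notation is standard; see \cite[Section~2.3]{PV}. Let $\Delta$ be a connected $2$-valent digraph, and let $X\leqslant\Aut(\Delta)$ be arc-transitive with finite vertex-stabilisers. Let $t\ge1$ be the largest integer such that $X$ is transitive on $t$-arcs. By maximality, an element fixing a $t$-arc fixes all its one-step extensions, at either end. The iterated line digraphs of $\Delta$ are connected, so this element is trivial. Hence $X$ is regular on $t$-arcs, and for $0\le j\le t$ the stabiliser of a $j$-arc has order $2^{t-j}$.

Choose a vertex $a_0$ and $y\in X$ with $a_0\to a_0^y$, and put $a_i=a_0^{y^i}$ for $i\in\ZZ$. Let $x_i$ be the unique involution fixing $(a_{i-t+1},\dots,a_i)$. It moves $a_{i-t}$ and $a_{i+1}$, and $x_i^y=x_{i+1}$. Set
\[
E_{i,j}=\langle x_i,\dots,x_j\rangle,\qquad H_i=E_{i,i+t-1},\qquad E=\langle x_i\mid i\in\ZZ\rangle .
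\]
For $0\le j-i<t$, the group $E_{i,j}$ has order $2^{j-i+1}$ and is the stabiliser of $(a_{j-t+1},\dots,a_i)$. In particular $H_i=X_{a_i}$. By connectedness $X=\langle H_0,y\rangle$. So $E$ is normal in $X$, it contains every vertex-stabiliser, and $X=E\langle y\rangle$.

The next result is needed only in Section~\ref{sec:dih}. It is contained in the description of concentric groups by Maru\v si\v c and Nedela \cite[Theorem~5.5]{MN}; see also \cite{Djo} and \cite[p.~499]{PV}.

\begin{lemma}\label{lem:MN}
There is an integer $m$ with $2t/3\le m\le t$ such that $[x_i,x_j]=1$ whenever $|i-j|<m$, and $[H_0,H_0]\leqslant E_{t-m,m-1}$.
\end{lemma}

\section{Locally primitive graphs}\label{sec:prim}

\begin{proposition}\label{prop:prim}
Let $\Gamma$ be a connected vertex-transitive graph of valency $d\ge3$ and base size greater than $2$. Suppose that $G=\Aut(\Gamma)$ has primitive local group and that $h=|G_\alpha|$ is finite. Then $|V\Gamma|\le d^{h^2}$.
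\end{proposition}
\begin{proof}
For every $g\in G$ we have $G_\alpha\cap G_\alpha^g\ne1$. Hence $G$ is covered by the sets $\{g\mid u^g=v\}$, where $u,v\in G_\alpha$ have prime order. Each of these sets is empty or a coset of a centraliser $\mathbf C_G(u)$. By a lemma of Neumann \cite{Neu}, if a group is a union of $n$ cosets, then one of the subgroups involved has index at most $n$. So some $u\in G_\alpha$ of prime order $p$ has only $k\le h^2$ conjugates $u_1,\dots,u_k$. Let $N$ be the normal subgroup that they generate.

We bound $|N|$ by Dietzmann's argument. Write an element of $N$ as a product of the $u_i$ that is as short as possible and, subject to this, has lexicographically least sequence of indices. Since $u_iu_j=u_ju_i^{u_j}$, this sequence is nondecreasing. Therefore $N=\langle u_1\rangle\cdots\langle u_k\rangle$ and $|N|\le p^k$.

By connectedness, $u$ acts nontrivially on the neighbours of some vertex that it fixes. Thus $p\le d$, and the local group of $N$ is nontrivial. Being normal in a primitive group, it is transitive. It follows that $N$ has at most two orbits on vertices, and $|V\Gamma|\le2|N|/d\le d^{h^2}$.
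\end{proof}

\section{Praeger--Xu graphs and descendant sets}\label{sec:PX}

\subsection{Praeger--Xu graphs}

These graphs were introduced in \cite{Pra,PX}. Let $3\le r\le\infty$ and $1\le s<r$, and read $\ZZ_\infty$ as $\ZZ$. The digraph $\vC(r,s)$ has vertices $(i;\epsilon_0\dots\epsilon_{s-1})$ with $i\in\ZZ_r$ and $\epsilon_l\in\ZZ_2$, and arcs
\[
(i;\epsilon_0\dots\epsilon_{s-1})\to(i+1;\epsilon_1\dots\epsilon_{s}).
\]
Its underlying graph is $\C(r,s)$. The graph $\sC(r,s)$ has two vertices $v^+,v^-$ for each vertex $v$ of $\vC(r,s)$. Its edges are the pairs $\{v^+,v^-\}$, and the pairs $\{v^+,w^-\}$ with $v\to w$. The map
\begin{equation}\label{eq:refl}
(i;\epsilon_0\dots\epsilon_{s-1})\mapsto(-i;\epsilon_{s-1}\dots\epsilon_0)
\end{equation}
is an automorphism of $\C(r,s)$ that reverses the arcs of $\vC(r,s)$. We recall the easy half of \cite[Lemmas~4.2 and~4.5]{BSS}.

\begin{lemma}\label{lem:PX}
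The base size of $\C(r,s)$ exceeds $2$ if $2s\le r$, and that of $\sC(r,s)$ exceeds $2$ if $2s<r$. If $r=\infty$, neither graph has a finite base.
\end{lemma}
\begin{proof}
For $j\in\ZZ_r$, let $\tau_j$ change the digit $\epsilon_l$ of $(i;\epsilon_0\dots\epsilon_{s-1})$ whenever $i+l=j$. This is an automorphism of $\vC(r,s)$, and each vertex is moved by exactly $s$ of the $\tau_j$. Only $\C(2s,s)$ needs further comment. There, two vertices that are not both fixed by some $\tau_j$ can be mapped to $(0;0\dots0)$ and $(s;0\dots0)$, and these are fixed by \eqref{eq:refl}.
\end{proof}

\subsection{Descendant sets}

We keep the notation of Section~\ref{sec:stab} and put $d_j=|D_j(a_0)|$. For $j\le t$ the set $D_j(a_0)$ is an $H_0$-orbit, so $d_j$ is a power of $2$. The equality $d_t=2^t$ says that only the identity fixes both ends of a $t$-arc.

\begin{proposition}\label{prop:key}
If $t\ge2$, then one of the following holds:
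\begin{description}
\item[(a)] $d_t=2^t<d_{t+1}$;
\item[(b)] $\Delta\cong\vC(r,s)$, where $r=|X:E|\ge3$, $d_t=2^s$ and $1\le s\le t\le r-s$.
\end{description}
\end{proposition}
\begin{proof}
Counting the arcs from $D_j(a)$ to $D_{j+1}(a)$ gives $d_j\le d_{j+1}$. Equality holds exactly when $D_j(a)$ contains all in-neighbours of the vertices in $D_{j+1}(a)$. Since $D_{j+1}(a)=\bigcup_{a\to b}D_j(b)$ for every $j$, equality at $j$ implies equality at $j+1$. So if $d_t<d_{t+1}$, then $d_0<d_1<\dots<d_t\le 2^t$, and (a) holds. From now on we assume that $d_j=d_t$ for all $j\ge t$.

\smallskip\noindent\textsc{The group $E$ is a finite $2$-group.}
Let $D=D_t(a_0)$. For $i\ge0$ we have $D\subseteq D_{t+i}(a_{-i})$, and the two sets have the same size. Hence $F=\langle H_{-i}\mid i\ge0\rangle$ preserves $D$, and so $F$ is finite. As $F^{y^{-1}}\leqslant F$, the element $y$ normalises $F$, whence $F=E$. Thus $D$ is an $E$-orbit, and $|E|=2^td_t$ divides $2^{2t}$.

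\smallskip\noindent\textsc{The group $E$ is elementary abelian.}
Let $\Phi(E)$ be the Frattini subgroup of $E$, and let $|E:\Phi(E)|=2^k$. The $\mathbb F_2\langle y\rangle$-module $E/\Phi(E)$ is generated by the image of $x_0$. So the images of any $k$ consecutive $x_i$ form a basis, and $E=E_{0,k-1}$. Since $x_t\notin H_0$, we have $k>t$. Therefore $H_0$ embeds in $E/\Phi(E)$, and every $H_i$ is abelian. If $k=2t$, then $\Phi(E)=1$. If $k<2t$, then $E=\langle H_0,H_{t-1}\rangle$, so $x_{t-1}\in H_0\cap H_{t-1}$ is central in $E$. Conjugating by powers of $y$ shows that every $x_i$ is central. In both cases $E$ is elementary abelian of order $2^k$.

\smallskip\noindent\textsc{Identification of $\Delta$.}
Let $s=k-t$, so that $d_t=2^s$ and $1\le s\le t$. If $r=|X:E|$ is finite, then $y^r\in E$ gives $x_r=x_0$. Hence in any case $r\ge k=s+t\ge3$. The $E$-orbits are the sets $\Omega_i=a_i^E$ with $i\in\ZZ_r$. They have size $2^s$, and the arcs go from $\Omega_i$ to $\Omega_{i+1}$.

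The subgroup $M_i=E_{i-s+1,i+t-1}$ has index $2$ in $E$ and contains $H_i$. It therefore has two orbits on $\Omega_i$, which we label $0$ and $1$. Let $a\in\Omega_i$ and $0\le j<s$. Then $X_a=H_i\leqslant M_{i+j}$, so all vertices of $D_j(a)$ have the same label $\lambda_j(a)$. The map
\[
\varphi\colon a\mapsto(i;\lambda_0(a)\dots\lambda_{s-1}(a))
\]
takes arcs of $\Delta$ to arcs of $\vC(r,s)$. Since any $k$ consecutive generators are independent, induction on $j<s$ gives $M_i\cap\dots\cap M_{i+j}=E_{i+j-s+1,i+t-1}$. If $e\in E$ and $\varphi(a^e)=\varphi(a)$, then $e\in M_i\cap\dots\cap M_{i+s-1}=H_i$, so $a^e=a$. Thus $\varphi$ is injective on each $\Omega_i$, and hence bijective. Both digraphs are $2$-valent, so $\varphi$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $\Delta$ and $X$ arise from a cubic graph $\Sigma$ as in Section~\ref{sec:split}, and that Proposition~\ref{prop:key}\textup{(b)} holds. Then $\Delta\ne\Delta'$ and $\Sigma\cong\sC(r,s)$.
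\end{lemma}
\begin{proof}
If $\Delta=\Delta'$, then $a\mapsto a'$ permutes the $E$-orbits, say $\Omega_0'=\Omega_c$. This map commutes with $y$, so $\Omega_1'=\Omega_{c+1}$. It also reverses arcs, so $\Omega_1'=\Omega_{c-1}$. This contradicts $r\ge3$. Hence $\Delta\neq\Delta'$, and putting $a^+=a$ and $a^-=a'$ for $a\in V\Delta$ identifies $\Sigma$ with $\sC(r,s)$.
\end{proof}

\subsection{Cubic graphs}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The local group of $G=\Aut(\Gamma)$ is intransitive, and it is nontrivial by connectedness. So it has order $2$, and Sections~\ref{sec:split} and~\ref{sec:stab} apply with $\Sigma=\Gamma$. The walks in (i) are the walks $b_0,b_1',b_1,b_2',\dots,b_{t-1},b_t'$, where $(b_0,\dots,b_t)$ is a $t$-arc of $\vec\Sigma$. As $G_{b_t'}=G_{b_t}$, statement (i) holds if $d_t=2^t$.

If $d_t<2^t$, then $t\ge2$ and Proposition~\ref{prop:key}(b) holds with $s<t\le r-s$. By Lemma~\ref{lem:two}, $\Gamma\cong\sC(r,s)$. Lemma~\ref{lem:PX} shows that $r$ is finite and that (i) fails.

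Finally, consider a path of length at most $2t-2$ starting at $\alpha$. It has at most $t-1$ maximal segments of edges outside $\mathcal M$. An image of the path under $G_\alpha$ is determined by one choice out of two at the start of each segment. So there are at most $2^{t-1}$ images, and some nontrivial element fixes the path.
\end{proof}

\section{Locally dihedral graphs}\label{sec:dih}

\subsection{The six graphs}

For $t=2,3,4$, let $\Lambda_t$ be $\mathbf K_{3,3}$, the Heawood graph and the Tutte--Coxeter graph, respectively. The graph $\Lambda_t$ is cubic and bipartite, with girth $2t$ and diameter $t$. Its automorphism group is $\Sym(3)\wr C_2$, $\PGL_2(7)$ or $\PGaL_2(9)$, of order $72$, $336$ or $1440$, and is regular on the non-backtracking walks of length $t+1$.

Let $\Delta_t$ be the digraph whose vertices are the arcs of $\Lambda_t$, with $(u,v)\to(v,w)$ whenever $w\ne u$. An arc of $\Lambda_t$ is specified by an edge and the part of the bipartition containing its tail. So the underlying graph of $\Delta_t$ is the bipartite double of the line graph $\Ln(\Lambda_t)$.

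\begin{lemma}\label{lem:six}
The graphs in Table~\ref{tab:main} have the stated automorphism groups, dihedral local group of order $8$, and base size $3$.
\end{lemma}
\begin{proof}
By Whitney's theorem, $\Aut(\Ln(\Lambda_t))=\Aut(\Lambda_t)$. The local group is dihedral of order $8$, and the stabiliser of a vertex has order $2^{t+1}$. The spheres about a vertex have sizes $1,4,4$, or $1,4,8,8$, or $1,4,8,16,16$, and the last sphere is an orbit of the stabiliser. Thus the smallest two-point stabiliser has order $2$, and the base size is $3$.

In $\Ln(\Lambda_t)$ there are four non-backtracking walks of length $3$ from a vertex to itself, while the number between distinct vertices is $0$, $1$, $2$ or $6$. So every automorphism of the bipartite double preserves the fibres, and its automorphism group is $\Aut(\Lambda_t)\times C_2$. This group has the same two-point stabilisers as $\Aut(\Lambda_t)$ has on $\Ln(\Lambda_t)$.
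\end{proof}

\subsection{Closed walks}

\begin{proposition}\label{prop:dih}
Let $\Gamma$ be a connected $4$-valent vertex-transitive graph whose base size is finite and greater than $2$. Suppose that the local group of $G=\Aut(\Gamma)$ is dihedral of order $8$. Then $\Gamma$ is in Table~\ref{tab:main}, or $\Gamma\cong\C(r,s)$ with $2s\le r<\infty$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the split of $\Gamma$, and use the notation of Sections~\ref{sec:split} and~\ref{sec:stab}. Then $|G_\alpha|=2^{t+1}$ with $t\ge2$, and $G$ is regular on the $t$-arcs of $\vec\Sigma$. If Proposition~\ref{prop:key}(b) holds, then $\Gamma\cong\C(r,s)$ with $2s\le r$ by Lemma~\ref{lem:two}, and $r$ is finite by Lemma~\ref{lem:PX}. We may therefore assume that
\begin{equation}\label{eq:grow}
d_t=2^t<d_{t+1}.
\end{equation}

\smallskip\noindent\textsc{Step 1: interchanging two vertices.}
Let $W$ be a $j$-arc of $\vec\Sigma$ from $a$ to $b$ with $G_a\cap G_b=1$, and suppose that some $h\in G$ maps $W$ to its reverse. We claim that an element of $G$ interchanges $a$ and $b$.

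Let $K$ be the stabiliser of the two vertices $\{a,a'\}$ and $\{b,b'\}$ of $\Gamma$. By hypothesis $K\ne1$, and $K$ embeds in $\Sym(\{a,a'\})\times\Sym(\{b,b'\})$. Since $a^h=b'$ and $b^h=a'$, the element $h$ normalises $K$ and interchanges the two factors. Hence $K$ contains an element $g$ with $a^g=a'$ and $b^g=b'$, and $hg$ is as required.

\smallskip\noindent\textsc{Step 2: closed $2t$-arcs.}
By \eqref{eq:grow}, Step~1 applies to every $t$-arc, and a $t$-arc is determined by its ends. So every $t$-arc extends to exactly one closed $2t$-arc. Fix a closed $2t$-arc $(a_0,\dots,a_{2t})$ in $\Delta$, and choose $y$ to be the element that maps $(a_0,\dots,a_t)$ to $(a_1,\dots,a_{t+1})$. By uniqueness, $y$ rotates this closed arc. Thus
\begin{equation}\label{eq:y}
y^{2t}=1,
\end{equation}
and we read the indices of $a_i$ and $x_i$ modulo $2t$.

Call a $(t+1)$-arc \emph{flat} if it extends to a closed $2t$-arc, and \emph{bent} otherwise. At either end, a $t$-arc has one flat and one bent extension. So the flat arcs and the bent arcs are the two $G$-orbits on $(t+1)$-arcs, and each orbit is closed under reversal. They are represented by $(a_0,\dots,a_t,a_{t+1})$ and $(a_0,\dots,a_t,b)$, where $b=a_{t+1}^{x_t}$.

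The involution $x_0=x_{2t}$ fixes $a_0$ and $a_{t+1}$, so $|a_{t+1}^{H_0}|\le2^{t-1}$. As $D_{t+1}(a_0)=a_{t+1}^{H_0}\cup b^{H_0}$, it follows from \eqref{eq:grow} that $|b^{H_0}|=2^t$. Therefore
\begin{equation}\label{eq:bent}
\text{a $(t+1)$-arc is bent if and only if its ends have trivial pointwise stabiliser.}
\end{equation}

\smallskip\noindent\textsc{Step 3: closed $(2t+2)$-arcs.}
By \eqref{eq:bent} and Step~1, there is a closed $(2t+2)$-arc $(b_i)_{i\in\ZZ_{2t+2}}$ with $b_i=a_i$ for $0\le i\le t$ and $b_{t+1}=b$.

Suppose that one of its $(t+1)$-subarcs is flat. By \eqref{eq:bent}, so is the complementary subarc. Their common ends are then joined by $(t-1)$-arcs in both directions, which gives a closed $(2t-2)$-arc. Hence the ends of some $t$-arc are also the ends of a $(t-2)$-arc. The latter has nontrivial stabiliser, contrary to \eqref{eq:grow}. So every $(t+1)$-subarc is bent.

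The element $yx_t$ maps $(b_0,\dots,b_t)$ to $(b_1,\dots,b_{t+1})$. Since bent extensions are unique, it maps $b_i$ to $b_{i+1}$ for all $i$. Therefore
\[
1=(yx_t)^{2t+2}=y^{2t+2}x_{3t+1}x_{3t}\cdots x_t .
\]
Conjugating by $y^{-t}$ and using \eqref{eq:y}, we obtain
\begin{equation}\label{eq:z}
y^2=x_0x_1\cdots x_{2t+1}.
\end{equation}

\smallskip\noindent\textsc{Step 4: the structure of $H_0$.}
In this step we assume $t\ge3$. Let $U=E_{1,t-1}$ be the stabiliser of $(a_0,a_1)$. It has index $2$ in both $H_0$ and $H_1$, so it is normalised by $x_0$ and $x_t$. Moreover $U\cap H_t=1$ by \eqref{eq:grow}. The in-neighbours of $a_{t+1}$ are $a_t$ and $a_t^{x_0}$, so those of $b$ are $a_t$ and $a_t^{x_0x_t}$. Consequently, no nontrivial element of $U$ fixes an in-neighbour of $b$.

Extend the $t$-arc $(b_{t+1},\dots,b_{2t+1})$ to a closed $2t$-arc. This produces a $(t-1)$-arc $P$ from $b_{2t+1}=b_{-1}$ to an in-neighbour of $b$. The involution fixing $P$ fixes both out-neighbours of $b_{-1}$, and in particular $a_0$. It does not lie in $U$, so it moves $a_1\in D_2(b_{-1})$.

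Mapping $P$ to $(a_0,\dots,a_{t-1})$, we find that $x_{t-1}$ moves a vertex of $D_2(a_0)=a_2^{H_0}$. So some $H_0$-conjugate of $x_{t-1}$ moves $a_2$, whereas $x_{t-1}$ itself fixes $a_2$. Hence $[H_0,H_0]\not\leqslant E_{2,t-1}$, and $m=t-1$ in Lemma~\ref{lem:MN}. It follows that
\begin{equation}\label{eq:comm}
[x_i,x_j]=1\quad\text{for }|i-j|\le t-2,
\end{equation}
and that $w=[x_0,x_{t-1}]\in E_{1,t-2}$ is central in $H_0$ and generates $[H_0,H_0]$. Thus
\begin{equation}\label{eq:w}
w\in x_1E_{2,t-2},
\end{equation}
where $E_{2,1}=1$.

\smallskip\noindent\textsc{Step 5: we have $t\le4$.}
Suppose that $t\ge5$. By \eqref{eq:comm}, $x_t$ commutes with $x_{t-3}$ and with $x_{2t-2}=x_{-2}$. So it commutes with $[x_{-2},x_{t-3}]=w^{y^{-2}}$. By \eqref{eq:w}, this element equals $x_{-1}x_0^{\epsilon}u$ for some $\epsilon\in\{0,1\}$ and $u\in U$. Therefore
\[
x_t^{x_{-1}x_0^\epsilon}=x_t^{u^{-1}}\in H_1 .
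\]
If $\epsilon=0$, then $1\ne[x_t,x_{2t-1}]=[x_t,u^{-1}]\in H_t\cap U$, which is impossible. If $\epsilon=1$, then the displayed involution lies in $H_t^{x_0}\cap H_1$. It therefore fixes both ends of the bent arc $(a_t^{x_0},a_{t+1},\dots,a_{2t+1})$, contrary to \eqref{eq:bent}.

\smallskip\noindent\textsc{Step 6: a presentation.}
If $t=2$, then $H_0$ has order $4$ and $[x_0,x_1]=1$. If $t=3$, then $w=x_1$ by \eqref{eq:w}. Let $t=4$, and take $\sigma\in G$ mapping $(a_0,\dots,a_4)$ to $(a_0',a_{-1}',\dots,a_{-4}')$. By Step~2, $a_i^\sigma=a_{-i}'$ for all $i$, so $x_i^\sigma=x_{3-i}$. Hence $w^\sigma=w^{-1}=w$, and \eqref{eq:w} gives $w=x_1x_2$.

So in all three cases $X$ is a quotient of the group $X_t$ with generators $y$ and $x_i$ ($i\in\ZZ_{2t}$), and with relations \eqref{eq:y}, \eqref{eq:z}, \eqref{eq:comm} and
\[
x_i^2=1,\qquad x_i^y=x_{i+1},\qquad [x_i,x_{i+t-1}]=x_{i+1}\cdots x_{i+t-2}.
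\]
The last product is empty when $t=2$. By \eqref{eq:z}, the $x_i$ generate a subgroup of index at most $2$ in $X_t$.

For $t=2$, the groups $\langle x_0,x_2\rangle$ and $\langle x_1,x_3\rangle$ commute, and $y^2=(x_0x_2x_0)(x_1x_3x_1)$. Now $x_0^{y^2}=x_2$ gives $(x_0x_2)^3=1$, and conjugation by $y$ gives $(x_1x_3)^3=1$. So $|X_2|\le72$.

For $t=3$ and $t=4$, the $x_i$ satisfy the Steinberg relations over $\mathbb F_2$ for the root systems $A_2$ and $B_2$, with the roots numbered cyclically. Over a finite field and in rank at least $2$, the additivity and commutator relations define the universal Chevalley group \cite[\S6, Theorem~9]{St}. Here these groups are $\mathrm{SL}_3(2)$ and $\mathrm{Sp}_4(2)$, so $|X_3|\le336$ and $|X_4|\le1440$.

We have shown that $|X_t|\le|\Aut(\Lambda_t)|$ in each case.

\smallskip\noindent\textsc{Step 7: identification of $\Gamma$.}
By Lemma~\ref{lem:six}, the graph $\Ln(\Lambda_t)$ satisfies the hypotheses of the proposition, with the same value of $t$. Its order is odd, so it is not a Praeger--Xu graph, and Steps~1--6 apply to it. For this graph $\vec\Sigma$ is $\Delta_t$, with $(u,v)'=(v,u)$. This digraph is connected: if $u,u_1,u_2$ are the neighbours of $v$, then $(u,v)\to(v,u_1)\leftarrow(u_2,v)\to(v,u)$. Hence $\Aut(\Lambda_t)$ is a quotient of $X_t$. By Step~6, $X_t\cong\Aut(\Lambda_t)$.

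We return to $\Gamma$. Every proper quotient of $\Aut(\Lambda_t)$ has order at most $8$, while $|X|\ge2^td_{t+1}>16$. Therefore $X=X_t$. The digraph $\Delta$ is determined by $X$, $H_0$ and $y$: its vertices are the cosets $H_0g$, and its arcs are $H_0g\to H_0yg$. So we may identify $\Delta$ with $\Delta_t$ and $X$ with $\Aut(\Lambda_t)$.

If $\Delta\ne\Delta'$, then $\Gamma$ is the underlying graph of $\Delta_t$, which is the bipartite double of $\Ln(\Lambda_t)$.

Suppose that $\Delta=\Delta'$. Given an arc $(u,v)$ of $\Lambda_t$, every other vertex is reached by continuing $(u,v)$ or $(v,u)$ for $j$ steps, where $1\le j\le t-1$. The $2^j$ vertices reached in this way form an orbit of $X_{(u,v)}$. So $X_{(u,v)}$ fixes no vertex of $\Lambda_t$ other than $u$ and $v$. As it fixes $(u,v)'$, we must have $(u,v)'=(v,u)$. Contracting $\mathcal M$ now gives $\Gamma\cong\Ln(\Lambda_t)$.
\end{proof}

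\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=\Aut(\Gamma)$, which has finite vertex-stabilisers.

Suppose that $G$ is not arc-transitive. An orbit of $G$ on arcs defines an orientation $\Delta$ of $\Gamma$. Since $|G_\alpha|=|G_\beta|$ for adjacent $\alpha$ and $\beta$, its in- and out-valencies agree, so $\Delta$ is $2$-valent. There is no base of size $2$, so $d_t<2^t$. Hence $t\ge2$, and $\Delta\cong\vC(r,s)$ by Proposition~\ref{prop:key}. But then \eqref{eq:refl} is an automorphism of $\Gamma$ that reverses $\Delta$, a contradiction.

So the local group is transitive of degree $4$. If it were regular, then by connectedness two adjacent vertices would form a base. If it is dihedral of order $8$, then Proposition~\ref{prop:dih} gives (i) or (iii). Otherwise it is $2$-transitive, so $\Gamma$ is $2$-arc-transitive, and $\Gamma$ is finite by Proposition~\ref{prop:prim}. By a theorem of Gardiner \cite{Gar}, vertex-stabilisers of finite connected $4$-valent $2$-arc-transitive graphs have order at most $2^43^6=11664$. Thus (ii) holds, with $|V\Gamma|\le4^{11664^2}$.

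The converse follows from Lemmas~\ref{lem:PX} and~\ref{lem:six}.
\end{proof}

\begin{remark}
Outside the $2$-arc-transitive case, the proof tests only pairs of vertices at distance at most $\log_2|G_\alpha|$. So a connected $4$-valent vertex- and edge-transitive graph of base size $2$ that is not $2$-arc-transitive has a base of two vertices within this distance of each other.
\end{remark}

\end{document}
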